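\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title{Entire cyclic homology of affine varieties and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finitely generated complex algebra which satisfies a polynomial identity. We prove that the entire cyclic homology and cohomology of $A$ coincide with the periodic theories. In particular, the entire cyclic homology of an affine variety, singular or not, is the cohomology of its space of complex points. The entire and periodic theories also coincide for the Hecke algebra of every reductive $p$-adic group. They can differ for a finitely generated algebra with no polynomial identity.
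\end{abstract}

\begin{center}
\bf Introduction
\end{center}

Let $A$ be an associative algebra over $\C$, possibly without unit, and let $A^+$ be its unitalisation. Put $\Omega^0A=A$ and $\Omega^nA=A^+\otimes A^{\otimes n}$ for $n>0$. The {\it periodic cyclic homology} $HP_*(A)$ is the homology of the $\mathbb{Z}/2$-graded complex $(\prod_n\Omega^nA,\,b+B)$. The cohomology $HP^*(A)$ is computed by finitely supported sequences of functionals $\phi_n:\Omega^nA\to\C$.

For a finite set $S\subset A$, let $S_n\subset\Omega^nA$ be the absolutely convex hull of the elementary tensors with entries in $S$, where the first entry may also be $1$ if $n>0$. A chain $(c_n)$ is {\it entire} if there are a finite set $S$ and a constant $M$ with $c_n\in M[n/2]!\,S_n$ for all $n$. A cochain $(\phi_n)$, of arbitrary support, is {\it entire} if $[n/2]!\sup_{S_n}|\phi_n|$ is bounded for every finite $S$. These conditions define the entire cyclic homology $HE_*(A)$ and Connes' entire cyclic cohomology $HE^*(A)$ \cite{C1}\cite[IV.7]{C2}, which receives the characters of $\theta$-summable Fredholm modules. There are comparison maps
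\[
HE_*(A)\longrightarrow HP_*(A),\qquad HP^*(A)\longrightarrow HE^*(A).
\]

Connes proved that the second map is bijective for $A=\C[z,z^{-1}]$. Further computations have been difficult, as Meyer explains in the introduction to \cite{M1}. The excision theorem of Puschnigg \cite{P2} and Meyer \cite{M1} handles algebras which are built from known ones by extensions and homotopies. There are also results for Banach algebras of finite homological dimension \cite{Kh}, hyperbolic groups \cite{P3}, Schatten ideals \cite{BP3} and smooth continuous trace algebras \cite{MS}. A non-archimedean analogue is computed for smooth curves in \cite{CMM}. To our knowledge, the comparison has remained open for the coordinate ring of a general complex affine variety, even a smooth one. The method for Banach algebras iterates a contracting homotopy of the Hochschild complex. In a coordinate ring each iteration may raise the degrees of the entries, which then leave every finite set.

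We prove three theorems. Singular homology and cohomology have complex coefficients throughout.

\begin{theorem}
Let $A$ be a finitely generated commutative unital algebra, and let $X$ be its maximal spectrum with the classical topology. Then the comparison map $HE_*(A)\to HP_*(A)$ is bijective, so that
\[
HE_0(A)\cong H^{ev}(X),\qquad HE_1(A)\cong H^{odd}(X).
\]
\end{theorem}
The proof gives a formula, (\ref{formula}) below, which recovers an entire class from its periods.

\begin{theorem}
Both comparison maps are bijective for every finitely generated algebra which satisfies a polynomial identity, and the four spaces involved are finite-dimensional.
\end{theorem}
So every entire cocycle on such an algebra is cohomologous to a finite one. This applies to the finite type algebras of \cite{KNS}, among them the affine Hecke algebras. An example in Section 4 shows that the polynomial identity cannot be omitted.

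Let $G$ be a connected reductive group over a non-archimedean local field, and let $\cH(G)$ be its Hecke algebra.
\begin{theorem}
Both comparison maps are bijective for $\cH(G)$.
\end{theorem}
With Solleveld's theorem \cite{So} this gives $HE_*(\cH(G))\cong K_*(C^*_rG)\otimes\C$. For $GL(n)$ over a $p$-adic field, the calculation of $HP_*$ by Brodzki and Plymen \cite{BP2} identifies $HE_*(\cH(G))$ with the direct sum of the cohomology groups of the components of the smooth dual.

\mbox{}

\noindent{\bf 1. Integration over semialgebraic cycles}

Write $E=HE_*$. We use the following properties.
\begin{itemize}
\item[(E1)] Every extension of algebras gives a natural six-term exact sequence.
\item[(E2)] The two ends of a homomorphism $A\to D[t]$ induce the same map $E(A)\to E(D)$.
\item[(E3)] The corner inclusion $A\to M_n(A)$ induces an isomorphism, whose inverse is the trace.
\item[(E4)] $E$ vanishes on nilpotent algebras.
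\item[(E5)] If $A$ is a directed union of subalgebras $A_i$, then $E(A)=\varinjlim E(A_i)$.
\end{itemize}
The first four are proved for complete bornological algebras in \cite[Ch.~3]{M1}\cite[Ch.~5]{M2}. An abstract algebra carries the fine bornology, so the bounded linear section required in (E1) always exists. These four properties hold for $HP_*$ too \cite{CQ2}\cite{Lo}, and the comparison map respects the exact sequences. Property (E5) is immediate from the definition of an entire chain. By (E1), (E4) and (E5), dividing a commutative algebra by its nilradical does not change $E$.

Let $I$ be an ideal in $D$, and let $\phi,\psi:A\to M_2(D)$ be homomorphisms which agree modulo $M_2(I)$. Together they map $A$ to $M_2(D\times_{D/I}D)$, and $E(D\times_{D/I}D)=E(I)\oplus E(D)$ by split exactness. Projection to the first summand gives the {\it difference map}
\[
[\phi,\psi]:E(A)\longrightarrow E(I)
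\]
of Cuntz \cite{Cu}. It is natural, it is invariant under polynomial homotopies of such pairs, and it vanishes when $\phi=\psi$. For idempotent matrices $e,e_0$ we write $[e,e_0]$ for the difference map of $a\mapsto ae$ and $a\mapsto ae_0$.

Next we construct a slant product. Let $\cT A$ be Meyer's analytic tensor algebra. It is the completion of the tensor algebra $TA=\Omega^{ev}A$ in the bornology generated by the sets $\bigcup_nS_{2n}$. The projection $\cT A\to A$ and the comparison map induce isomorphisms
\[
E(A)\stackrel{\cong}{\longleftarrow}HE_*(\cT A)\stackrel{\cong}{\longrightarrow}HP_*(\cT A),
\]
where the groups of $\cT A$ are bornological. The first arrow is bijective because $\cT A\to A$ has analytically nilpotent kernel. The second is bijective because $\cT A$ is analytically quasi-free, so that its $X$-complex computes both groups \cite{M1}\cite[Ch.~5]{M2}\cite{CQ1}.

Let $C\to\cB$ be a homomorphism to a Banach algebra. The canonical homomorphism $T(A\otimes C)\to TA\otimes C$ is
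\[
(a_0\otimes c_0)\,d(a_1\otimes c_1)\cdots d(a_{2n}\otimes c_{2n})\longmapsto a_0\,da_1\cdots da_{2n}\otimes c_0c_1\cdots c_{2n}.
\]
If the $c_i$ lie in a finite set, their product has at most exponential growth in $\cB$, and this is absorbed by rescaling $S$. So we obtain a bounded homomorphism $\cT(A\otimes C)\to\cT A\hot\cB$.

The Eilenberg--Zilber theorem in the periodic theory attaches to each continuous class $\xi\in HP^*(\cB)$ a map $HP_*(\cT A\hot\cB)\to HP_*(\cT A)$; see \cite{Ka}\cite[4.3]{Lo}\cite{P1}\cite[Ch.~4]{M2}. By composition we get
\[
E(A\otimes C)\longrightarrow E(A),\qquad x\longmapsto x/\xi.
\]
This inherits three properties from the periodic slant product. It is natural in $A$, $C$ and $\cB$. It is the identity when $C=\cB=\C$ and $\xi=1$. For $x\in E(A\otimes C\otimes C')$ it satisfies $(x/\xi')/\xi=\pm x/(\xi\times\xi')$. Here and below, $\pm$ denotes a sign which depends only on degrees.

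For a semialgebraic set $Y$, let $\cS(Y)$ be the algebra of continuous semialgebraic functions $Y\to\C$. We regard it as an abstract algebra. If $U$ is locally closed and semialgebraic, let $U^+$ be its semialgebraic one-point compactification, and let $\cS_0(U)\subset\cS(U^+)$ be the ideal of functions vanishing at $\infty$. The Borel--Moore homology of $U$ is $H^{BM}_*(U)=H_*(U^+,\infty)$.

\begin{lemma}\label{slant}
There are bilinear maps
\[
E(A\otimes\cS_0(U))\times H^{BM}_*(U)\longrightarrow E(A),\qquad(x,\sigma)\longmapsto x/\sigma,
\]
with the following properties.
\begin{itemize}
\item[(a)] They are natural in $A$, and $(f^*x)/\sigma=x/f_*\sigma$ for pointed continuous semialgebraic maps $f:U^+\to V^+$.
\item[(b)] If $x\in E(A\otimes\cS_0(U)\otimes\cS_0(V))$, then $(x/\tau)/\sigma=\pm x/(\sigma\times\tau)$.
\item[(c)] Let $e$ be a smooth semialgebraic idempotent $2\times2$ matrix on the Riemann sphere, whose image is a line bundle of non-zero degree. Put $e_0=e(\infty)$. Then $([e,e_0]c)/[\C]=\nu_1c$ for all $c\in E(A)$, where $\nu_1\neq0$ depends only on that degree.
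\end{itemize}
\end{lemma}

Proof. Semialgebraic singular chains compute singular homology. For such a $p$-chain $\sigma$, and continuous semialgebraic functions $u_i$, the integral
\[
\xi_\sigma(u_0,\ldots,u_p)=\frac1{p!}\int_\sigma u_0\,du_1\wedge\cdots\wedge du_p
\]
converges absolutely, and Stokes' formula holds \cite{HLTV}\cite{OS}. Hence $b\xi_\sigma=0$ and $B\xi_\sigma=\xi_{\partial\sigma}$.

By (E5), $x$ comes from $E(A\otimes C)$ for a subalgebra $C\subset\cS_0(U)$ with finitely many generators $v_1,\ldots,v_n$. Choose a ball in $\C^n$ containing the range of $v$. The $C^1$-norm of polynomials on this ball induces a submultiplicative quotient seminorm on $C$. By the chain rule, every $\xi_\sigma$ is bounded for this seminorm. Let $\cB$ be the separated completion of $C$, and put $x/\sigma=x/\xi_\sigma$ for a relative cycle $\sigma$.

Stokes' formula shows that this depends only on the class of $\sigma$. Any other submultiplicative seminorm for which $\xi_\sigma$ is bounded gives the same result, as one sees by taking the maximum of the two seminorms. The result is therefore unchanged when $C$ is enlarged. So it is well defined, and (a) follows from naturality.

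For (b) we need $\xi_\sigma\times\xi_\tau=\pm\xi_{\sigma\times\tau}$ in $HP^*(\cB\hot\cB')$. Compose $\xi_{\sigma\times\tau}$ with the Eilenberg--Zilber equivalence, which is the sum of the shuffle and the cyclic shuffle. The shuffle gives $\pm\xi_\sigma\otimes\xi_\tau$ by Fubini's theorem. The cyclic shuffle gives products of exact forms, whose integrals vanish.

For (c), regard $e$ and $e_0$ as homomorphisms $\C\to M_2(C^+)$. Naturality and (E3) show that $([e,e_0]c)/[\C]$ is $c$ multiplied by the pairing of $\xi_{[\C]}$ with $[e]-[e_0]$. That pairing is a fixed non-zero multiple of $\int\mathrm{tr}(e\,de\,de)$, and so of the degree. \hfill$\Box$

Let $A$ and $X$ be as in Theorem 1. A class $\tau\in H_*(X)$ is carried by a compact semialgebraic set $K$, and restriction $A\to\cS(K)$ defines the {\it period}
\[
\langle c,\tau\rangle=c/\tau\in E(\C)=\C
\]
of a class $c\in E(A)$. It is the value of $\xi_\tau$ on the image of $c$ in $HP_*(A)$. The cocycles $\xi_\tau$ define an isomorphism
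\begin{equation}\label{FT}
HP_*(A)\cong H^*(X).
\end{equation}
Indeed, the map from chains to differential forms identifies $HP_*(A)$ with the cohomology of the de Rham complex of affine space completed along $X$ \cite{FT}\cite{Em}. This cohomology is $H^*(X)$ by \cite[IV.1.1]{Ha}, and the identification is given by integration \cite{BH}.

\mbox{}

\noindent{\bf 2. Classes with supports}

Let $R$ be a commutative unital algebra, let $g\in R$, and let $D$ be an $R$-algebra, possibly without unit. Introduce a central variable $h$ and put
\[
j=1-gh,\qquad J_g(D)=jD[h].
\]
Multiplication by $j$ is injective on $D[h]$. So $J_g$ is an exact functor, and it commutes with quotients by ideals of $R$ and with localisation. The usual index idempotents
\begin{equation}\label{idem}
e=\begin{pmatrix}j^2&j(1+j)g\\ jh&1-j^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}
\end{equation}
agree modulo $j$, and they give a natural map $\theta_g=[e,e_0]:E(D)\to E(J_g(D))$.

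For a sequence $g_1,\ldots,g_m$ in $R$ we iterate:
\[
J(D)=\prod_{i=1}^m(1-g_ih_i)\cdot D[h_1,\ldots,h_m],\qquad
\theta=\theta_{g_1}\cdots\theta_{g_m}:E(D)\to E(J(D)).
\]
The next two lemmas say that $E(J(D))$ behaves like cohomology with supports in the common zero set of the $g_i$.

\begin{lemma}\label{support}
If $x\in E(D)$ maps to zero in $E(D/\sum g_iD)$, then $\theta(x)=0$.
\end{lemma}

Proof. Suppose first that $m=1$. Let $D_{(g)}$ be the vector space $D$ with the product $y*y'=gyy'$. Multiplication by $g$ is a surjective homomorphism $D_{(g)}\to gD$ whose kernel has square zero. By (E1) and (E4), $x$ comes from $E(D_{(g)})$. Consider the matrix
\[
p_t=\begin{pmatrix}gt^2j^2&g^2tj(1+tj)\\ tj(1-tj)&g(1-t^2j^2)\end{pmatrix}.
\]
It has trace $g$ and determinant $0$, so $p_t^2=gp_t$. Therefore $y\mapsto yp_t$ is a homomorphism $D_{(g)}\to M_2(D[h,t])$. We have $p_1=ge$, $p_0=ge_0$, and $p_t\equiv p_0$ modulo $j$. On $D_{(g)}$, the pair which defines $\theta_g$ is thus homotopic to a pair of equal homomorphisms. Hence $\theta_g(x)=0$.

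In general, let $J'$ and $\theta'$ correspond to $g_2,\ldots,g_m$. By induction, applied to $D/g_1D$, the class $\theta'(x)$ maps to zero in
\[
E(J'(D/g_1D))=E(J'(D)/g_1J'(D)).
\]
Now apply the case $m=1$ to $J'(D)$. \hfill$\Box$

\begin{lemma}\label{empty}
If $g_1,\ldots,g_m$ generate the unit ideal of $R$, then $E(J(D))=0$.
\end{lemma}

Proof. Let $g,v\in R$ and $u=1-gv$. We claim that
\begin{equation}\label{local}
E(J_g(D))\longrightarrow E(J_g(D[1/u]))
\end{equation}
is injective for every $D$. Let $\phi_k$ be the substitution
\[
h\longmapsto u^kh+v(1+u+\cdots+u^{k-1}).
\]
It sends $j$ to $u^kj$. The linear homotopy from the identity substitution to $\phi_k$ sends $j$ to $(1-t+tu^k)j$. So $\phi_k$ induces the identity on $E(J_g(D))$.

If every element of $D$ is killed by a power of $u$, then each finitely generated subalgebra of $J_g(D)$ is killed by some $\phi_k$. In that case $E(J_g(D))=0$ by (E5). By (E1) we may therefore assume that $D\subset D[1/u]$.

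Let $x$ lie in the kernel of (\ref{local}). By (E5), $x$ is represented in a finitely generated subalgebra $C\subset J_g(D)$, and this representative vanishes in $E(C')$ for some finitely generated $C'$ with $C\subset C'\subset J_g(D[1/u])$. For large $k$ the factor $u^k$ clears the denominators of the generators of $C'$, so that $\phi_k(C')\subset J_g(D)$. Hence $x=\phi_{k*}x=0$, which proves the claim.

Now write $1=\sum g_iv_i$ and take $u=1-g_1v_1$. By the claim, applied to $g_1$ and $J_{g_2}\cdots J_{g_m}(D)$, it suffices to show that $E(J(D[1/u]))=0$. If $m=1$, this holds because $u=0$. If $m>1$, then $g_2,\ldots,g_m$ generate the unit ideal of $R[1/u]$, and we apply induction to the algebra $J_{g_1}(D[1/u])$. \hfill$\Box$

\mbox{}

\noindent{\bf 3. The entire cyclic homology of an affine variety}

We need four facts about a closed semialgebraic set $Y\subset\mathbb{R}^n$.
\begin{itemize}
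\item[(S1)] Every element of $\cS(Y)$ has polynomial growth \cite[2.6.2]{BCR}.
\item[(S2)] Restriction from $\cS(Y)$ to a closed semialgebraic subset is surjective \cite[2.6.9]{BCR}.
\item[(S3)] If $u\in\cS(Y)$ vanishes on the zero set of a real function $F\in\cS(Y)$, then some power of $u$ lies in $F\cS(Y)$ \cite[2.6.6]{BCR}.
\item[(S4)] $Y$ has a semialgebraic deformation retraction onto a compact subset \cite[9.3.7]{BCR}, and $Y$ is a semialgebraic retract of a closed semialgebraic neighbourhood \cite[\S2]{DK}.
\end{itemize}

Let $A=\C[w_1,\ldots,w_m]/(f_1,\ldots,f_l)$, with zero set $X\subset\C^m$. Choose a closed semialgebraic neighbourhood $W$ of $X$ and a semialgebraic retraction $r:W\to X$. Let $U$ be the interior of $W$, with fundamental class $[U]\in H^{BM}_{2m}(U)$. Let $K$ be a compact semialgebraic deformation retract of $X$. Composing $r$ with the deformation gives a semialgebraic homotopy
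\[
r_t:W\longrightarrow X,\qquad r_0=r,\qquad r_1(W)\subset K.
\]

Write $z_1,\ldots,z_m$ for the coordinates on $W$, and put
\[
R=A\otimes\cS(W),\qquad g_i=z_i-w_i\in R.
\]
Let $R_0$ be the kernel of the surjection $R\to A\otimes\cS(\partial W)$. If $Y\subset\C^m$ is semialgebraic and disjoint from $X$, then the $g_i$ generate the unit ideal of $A\otimes\cS(Y)$, because the ideal they generate contains the invertible function $F=\sum|f_n(z)|^2$. By Lemma~\ref{empty} and (E1), for every algebra $A'$ the inclusion induces an isomorphism $E(J(R_0)\otimes A')\cong E(J(R)\otimes A')$. Composing $\theta$ with its inverse, we get
\[
\Theta:E(R\otimes A')\longrightarrow E(J(R_0)\otimes A').
\]

We now specialise the variables $h_i$. Say that an element of $R$ has {\it order at most $N$} if it is a finite sum of terms $a\otimes u$ with $u=O((1+|z|)^N)$. Let $J_N$ be the subalgebra of $J(R_0)$ generated by the elements
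\[
\prod_i(1-g_ih_i)\cdot y\,h^\alpha,
\]
where $y\in R_0$ has order at most $N$ and $h^\alpha$ is any monomial. By (S1), $J(R_0)$ is the increasing union of the $J_N$. Put
\[
\eta_i=\frac{\bar z_i}{1+|z_i|^2},\qquad
\epsilon_i=1-g_i\eta_i=\frac{1+w_i\bar z_i}{1+|z_i|^2},
\]
and let $s_k$ be the $R$-linear substitution
\[
s_k(h_i)=\eta_i(1+\epsilon_i+\cdots+\epsilon_i^{k-1}).
\]
Then $s_k(h_i)$ has order at most $0$, and $s_k(1-g_ih_i)=\epsilon_i^k$. The product $\prod_i\epsilon_i^k$ has order at most $-k$. So for $k>N$ we have a homomorphism
\[
s_k:J_N\longrightarrow A\otimes\cS_0(U).
\]
For $k,k'>N$, linear interpolation between $s_k(h_i)$ and $s_{k'}(h_i)$ sends $1-g_ih_i$ to $(1-t)\epsilon_i^k+t\epsilon_i^{k'}$. It therefore gives a polynomial homotopy between these two homomorphisms. By (E2) and (E5), the $s_k$ induce a single map
\[
s:E(J(R_0))\longrightarrow E(A\otimes\cS_0(U)).
\]

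Let $1\in E(R)$ be the class of the unit, and put $\delta=s\Theta(1)$. The graph map $(\mathrm{id},r_1):U\to U\times K$ is proper. By the K\"unneth formula we can write
\[
(\mathrm{id},r_1)_*[U]=\sum_n\sigma_n\times\tau_n,
\]
a finite sum, with homogeneous classes $\sigma_n\in H^{BM}_*(U)$ and $\tau_n\in H_*(K)=H_*(X)$.

\setcounter{theorem}{0}
\begin{theorem}
There is a constant $\nu\neq0$ such that every homogeneous $c\in HE_*(A)$ satisfies
\begin{equation}\label{formula}
\nu c=\sum_n\pm\langle c,\tau_n\rangle\;\delta/\sigma_n .
\end{equation}
The period map $HE_*(A)\to H^*(X)$ is bijective, and so is the comparison map $HE_*(A)\to HP_*(A)$.
\end{theorem}

Proof. We adapt the classical argument in which a decomposition of the diagonal expresses the identity as an operator of finite rank. Define homomorphisms $\lambda,\rho:A\to R$ by
\[
\lambda(a)=a\otimes1,\qquad\rho(a)=1\otimes(a\circ r).
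\]

{\it Step 1. We have $s\Theta(\lambda_*c)/[U]=\nu c$, with $\nu\neq0$.}

Put $R'=A\otimes\cS(\C^m)$. Extension by zero makes $R_0$ an ideal of $R'$, with quotient $A\otimes\cS(\C^m\setminus U)$. By Lemma~\ref{empty}, $E(J(R_0))\to E(J(R'))$ is bijective. Its composite with restriction to $W$ is the isomorphism used to define $\Theta$. Hence it sends $\Theta(\lambda_*c)$ to $\theta(\lambda'_*c)$, where $\lambda':A\to R'$ is the inclusion. The map $s$ is defined for $W=U=\C^m$ by the same formulas, and it commutes with extension by zero. By Lemma~\ref{slant}(a), it is enough to compute $s\theta(\lambda'_*c)/[\C^m]$.

Let $L\subset\C[g,h]$ be the non-unital algebra generated by the entries of the matrix $e-e_0$ in (\ref{idem}). By naturality, $\theta\lambda'_*$ is the composite
\[
E(A)\longrightarrow E(A\otimes L^{\otimes m})\longrightarrow E(J(R')).
\]
The first arrow is the $m$-fold iterate of $[e,e_0]$. The second substitutes $g_i,h_i$ in the $i$-th factor and multiplies. For $k\geq2$, following this by $s_k$ gives a homomorphism
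\[
A\otimes L^{\otimes m}\longrightarrow A\otimes\cS_0(\C)^{\otimes m},
\]
which computes $s$ on our class when $k$ is large. Replacing $w_i$ by $tw_i$ in the formulas for $g_i$ and $s_k(h_i)$ gives a polynomial homotopy of such homomorphisms. So we may put $w_i=0$ in these formulas.

In each factor, $e$ then becomes the matrix (\ref{idem}) with
\[
g=z,\qquad j=(1+|z|^2)^{-k},\qquad h=(1-j)/z.
\]
This idempotent is smooth on the sphere and equals $e_0$ at $\infty$. The column $(j,h)^{\mathrm T}$ is a section of its image which vanishes only at $\infty$, where $h\sim1/z$. The image therefore has degree $\pm1$, independently of $k$. Parts (b) and (c) of Lemma~\ref{slant} give the assertion, with $\nu=\pm\nu_1^m$.

{\it Step 2. We have $\Theta(\lambda_*c)=\Theta(\rho_*c)$.}

In the quotient
\[
R/(g_1,\ldots,g_m)=\cS(W)/(f_1,\ldots,f_l),
\]
the element $\lambda(w_i)-\rho(w_i)$ is represented by the $i$-th coordinate of $z-r(z)$. This function vanishes on $X$, which is the zero set of $F$. By (S3) its class is nilpotent. So $\lambda$ and $\rho$ agree modulo the nilradical of this quotient, and $\lambda_*c-\rho_*c$ maps to zero in $E(R/(g_1,\ldots,g_m))$. Lemma~\ref{support} applies.

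{\it Step 3. Formula (\ref{formula}) holds.}

Let $1\otimes c\in E(R\otimes A)$ be the image of $c$ under $a\mapsto1\otimes a$, and put
\[
\gamma=\Theta(1\otimes c)\in E(J(R_0)\otimes A).
\]
For $\tau\in H_*(K)$, the map $/\tau:E(D\otimes A)\to E(D)$ is natural in $D$. The map $\Theta$ is built from maps induced by homomorphisms, their inverses, and splittings given by homomorphisms. It therefore commutes with $/\tau$, and
\begin{equation}\label{gamma}
\gamma/\tau=\langle c,\tau\rangle\,\Theta(1).
\end{equation}

Define $\mu_t:J(R_0)\otimes A\to J(R_0)$ by $\mu_t(y\otimes a)=y\cdot(a\circ r_t)$. Naturality of $\theta$ gives $\mu_{0*}\gamma=\Theta(\rho_*c)$. By (E5), $\gamma$ is represented in a finitely generated subalgebra $C$ of some $J_N\otimes A$. The generators of $C$ involve only finitely many $a\in A$. By (S1), the corresponding functions $a\circ r_t$ have polynomial growth on $W\times[0,1]$. So for large $k$ the family $s_k\mu_t$ is a homomorphism
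\[
C\longrightarrow A\otimes\cS_0(U\times[0,1]),
\]
whose two ends compute $s\mu_{0*}\gamma$ and $s\mu_{1*}\gamma$. The two inclusions $U\to U\times[0,1]$ send $[U]$ to the same Borel--Moore class. Lemma~\ref{slant}(a) and Steps 1 and 2 now give
\[
\nu c=(s\mu_{0*}\gamma)/[U]=(s\mu_{1*}\gamma)/[U].
\]

Since $r_1$ takes its values in $K$, the homomorphism $s_k\mu_1$ is the composite
\[
J_N\otimes A\to A\otimes\cS_0(U)\otimes\cS(K)\to A\otimes\cS_0(U\times K)\to A\otimes\cS_0(U),
\]
where the last arrow is pull-back along $(\mathrm{id},r_1)$. By Lemma~\ref{slant}(a), (b),
\[
(s\mu_{1*}\gamma)/[U]=\sum_n\pm\,s(\gamma/\tau_n)/\sigma_n.
\]
With (\ref{gamma}), this proves (\ref{formula}). In particular the period map is injective.

{\it Step 4. The period map is surjective.}

Map $\delta$ to $E(\cS_0(K\times U))$ by restricting $A$ to $K$. Its slant products with Borel--Moore classes are scalars, so they define a class $\omega\in H^*_c(K\times U)$. By Lemma~\ref{slant}(b),
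\begin{equation}\label{omega}
\langle\delta/\sigma,\tau\rangle=\pm\,\omega(\tau\times\sigma).
\end{equation}
We show that $\omega$ is a multiple of the Thom class of the diagonal. Choose $\varepsilon>0$ so small that
\[
V=\{(w,z)\in K\times\C^m:|z_i-w_i|<\varepsilon\mbox{ for all }i\}
\]
lies in $K\times U$. Let $\chi_i$ be a continuous piecewise linear function of $|z_i-w_i|$, equal to $1$ on $[0,\varepsilon/2]$ and to $0$ on $[\varepsilon,\infty)$. Represent $\Theta(1)$ in some $J_N$, take $k>N$, and consider the substitution
\[
h_i\longmapsto s_k(h_i)+t\,\epsilon_i^k(1-\chi_i)/g_i
\]
on $K\times W$. Its coefficients are bounded, continuous and semialgebraic. It sends $1-g_ih_i$ to $\epsilon_i^k(1-t+t\chi_i)$. So it defines a homomorphism $J_N\to\cS_0(K\times U)[t]$, which takes values in $\cS_0(V)$ at $t=1$. Hence $\omega$ is the extension by zero of a class $\omega'\in H^*_c(V)$.

In the coordinates $(w,z-w)$, the set $V$ is the product of $K$ and an open polydisc. So $\omega'$ is determined by its integral over the polydisc, which is a class in $H^*(K)$. Step 1 with $c=1$ gives $\delta/[U]=\nu\cdot1$. By (\ref{omega}) the integral of $\omega'$ is the constant $\pm\nu$. Thus $\omega'$ is $\pm\nu$ times the Thom class, of degree $2m$.

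Finally let $u\in H^p(X)$, and put $\sigma=r^*u\cap[U]$. On $V$, the maps $(w,z)\mapsto w$ and $(w,z)\mapsto r(z)$ are homotopic in $X$, through $r(w+t(z-w))$. Therefore
\[
\langle\delta/\sigma,\tau\rangle=\pm(\omega\cup r^*u)(\tau\times[U])=\pm\nu\,u(\tau)
\]
for every homogeneous $\tau$. So $u$ is the period class of $\pm\nu^{-1}\delta/\sigma$.

The statement about the comparison map now follows from (\ref{FT}). \hfill$\Box$

\mbox{}

\noindent{\bf 4. Polynomial identities and the Hecke algebra}

We first show how to pass from homology to cohomology.

\begin{lemma}\label{dual}
Let $A$ have countable dimension. If $HE_*(A)$ is finite-dimensional, then the natural pairing identifies $HE^*(A)$ with its dual. The same statement holds for $HP$.
\end{lemma}

Proof. Choose a basis $a_1,a_2,\ldots$ of $A$. Let $V_k$ be the Banach space of chains $(c_n)$ which involve only $a_1,\ldots,a_k$ and the adjoined unit, and whose coefficients satisfy
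\[
\sup_n\|c_n\|_1/(k^n[n/2]!)<\infty.
\]
The inclusions $V_k\to V_{k+1}$ are compact. So the entire complex $V=\bigcup V_k$ is a (DFS) space, and its continuous dual consists of the entire cochains. Closed subspaces of (DFS) spaces are (DFS), and continuous linear surjections between such spaces are open \cite{Ko}.

Write $\partial=b+B$. Let $Z=\ker\partial$, and let $H\subset Z$ be a finite-dimensional complement to $\partial V$. The surjection $V\oplus H\to Z$, $(v,y)\mapsto\partial v+y$, is open. It follows that $Z=\partial V\oplus H$ and $V/Z\cong\partial V$ topologically. By the Hahn--Banach theorem, every functional on $H$ extends to a cocycle, and a cocycle vanishing on $H$ is a coboundary.

For $HP$, consider the towers $(HC_{n+2k}(A))_k$, whose terms have countable dimension. By the Milnor sequence their $\varprojlim$ and $\varprojlim^1$ are finite-dimensional. We follow Gray \cite{Gr}. If the images $I_k$ in some fixed term $I_0$ did not stabilise, then $\varprojlim^1$ would surject onto the cokernel of $I_0\to\varprojlim I_0/I_k$. That cokernel has uncountable dimension, a contradiction. So each tower is pro-isomorphic to its tower of stable images. The latter has surjective maps and a finite-dimensional limit, and is therefore eventually constant. Hence $HP_n(A)=\varprojlim HC_{n+2k}(A)$, and its dual is $\varinjlim HC^{n+2k}(A)=HP^n(A)$. \hfill$\Box$

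We shall use the following facts about a finitely generated unital algebra $A$ with a polynomial identity \cite[\S6.3]{Ro}\cite[\S13.9]{MR}. The prime radical of $A$ is nilpotent (Razmyslov, Kemer, Braun). The semiprime ideals of $A$ satisfy the ascending chain condition (Procesi). If $A$ is prime, then $A$ shares a non-zero ideal with its trace ring $T\supset A$. The ring $T$ is prime, and it is a finite module over its centre, which is a finitely generated domain.

\begin{theorem}
Let $A$ be finitely generated and satisfy a polynomial identity. Then $HE_*(A)\to HP_*(A)$ and $HP^*(A)\to HE^*(A)$ are isomorphisms of finite-dimensional spaces.
\end{theorem}

Proof. We reduce to commutative algebras by excision, as is done for $HP_*$ in \cite{KNS}. Call an algebra {\it good} if $HE_*\to HP_*$ is an isomorphism of finite-dimensional spaces. By Lemma~\ref{dual}, it suffices to show that $A$ is good. Nilpotent algebras are good, and if two terms of an extension are good then so is the third. By Theorem 1, every ideal in a finitely generated commutative unital algebra is good.

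Let $T$ be a trace ring as above, with centre $Z$, and let $\mathbb{K}$ be the fraction field of $Z$. We claim that every non-zero ideal $I$ of $T$ contains a good ideal $fT$ with $0\neq f\in Z$.

The algebra $T\otimes_Z\mathbb{K}$ is central simple, so $I\cap Z\neq0$. Choose a finite splitting field $\mathbb{K}'=\mathbb{K}[y]/(P)$. After rescaling $y$, we may take $P$ monic with coefficients in $Z$. Then $Z'=Z[y]/(P)$ is free over $Z$, of rank $d$ say. Both $T'=T\otimes_ZZ'$ and $M=M_n(Z')$ are finitely generated $Z$-submodules of $T\otimes_Z\mathbb{K}'\cong M_n(\mathbb{K}')$, and both span it over $\mathbb{K}$. So there is a non-zero $f\in I\cap Z$ with $fT'\subset M$ and $fM\subset T'$. We get inclusions of algebras
\[
f^4M\subset f^3T'\subset f^2M\subset fT'.
\]
The composite of any two consecutive inclusions is the inclusion of an ideal with nilpotent quotient. Hence all three inclusions induce isomorphisms in both theories. Since $f^2M=M_n(f^2Z')$ is good, so is $fT'$.

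The regular representation of $Z'$ over $Z$ gives homomorphisms
\[
fT\longrightarrow fT'=fT\otimes_ZZ'\longrightarrow M_d(fT).
\]
Their composite is the diagonal embedding, which induces multiplication by $d$ after taking the trace. So the comparison map for $fT$ is a retract of the comparison map for $fT'$. This proves the claim.

Now suppose that $A$ is not good. Adjoining a unit preserves the hypotheses, so we may assume that $A$ is unital. Its quotient by the prime radical is not good. Choose a semiprime ideal maximal among those whose quotient is not good, and replace $A$ by that quotient. Every proper quotient of $A$ is then good, because its prime radical is nilpotent. Hence no non-zero ideal of $A$ is good.

If $A$ is prime, apply the claim to the ideal which $A$ shares with its trace ring. This gives a non-zero good ideal of $A$. If $A$ is not prime then, being semiprime, it has non-zero ideals $I,I'$ with $I\cap I'=0$. Then $I$ is isomorphic to the kernel of $A/I'\to A/(I+I')$, so $I$ is good. In both cases we have a contradiction. \hfill$\Box$

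{\sc Example}. Let $\Gamma$ be free abelian of countably infinite rank, and let $C=\C[\Gamma]$. By Theorem 1 and (E5), $HE_*(C)$ has countable dimension. The space $HP_*(C)$ contains $\prod_nH_n(\Gamma)$ \cite{Bu}, so it has uncountable dimension. The same two statements hold for the algebra $M_\infty(C)$ of finite matrices.

We pass to a finitely generated algebra by affinisation, as in \cite{Bell}. Let $c_1,c_2,\ldots$ be a basis of $C$. Among the row- and column-finite matrices over $C$, let $v$ be the unilateral shift, and put
\[
x=\sum_nc_n\,e_{4^n,\,2\cdot4^n},
\]
where the $e_{i,j}$ are matrix units. The unital algebra $A$ generated by $v$, $v^*$ and $x$ contains $M_\infty(C)$ as an ideal. For each integer $k$, the equation $2\cdot4^n-4^{n'}=k$ has finitely many solutions. So in $A/M_\infty(C)$ we have $v^*=v^{-1}$ and $xv^kx=0$ for all $k$. This quotient is a square-zero extension of a quotient of $\C[v,v^{-1}]$, and is therefore good. By excision, $HE_*(A)$ has countable dimension and $HP_*(A)$ does not.

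\begin{theorem}
The maps $HE_*(\cH(G))\to HP_*(\cH(G))$ and $HP^*(\cH(G))\to HE^*(\cH(G))$ are isomorphisms.
\end{theorem}

Proof. By Bernstein \cite[\S3]{Be}, $\cH(G)$ is an increasing union of algebras $\cH_n=\cH(G,K_n)$, with $K_n$ compact open, which have the following properties. Each $\cH_n$ is a finite module over its centre, and the centre is finitely generated. The category of $\cH_n$-modules is a direct factor of the category of smooth representations of $G$. In particular, Theorem 2 applies to $\cH_n$.

The $\cH_n$-bimodules form a direct factor of the category of smooth representations of $G\times G$. That category has finite global dimension $d$ \cite{Vi}. So the Hochschild homology of every $\cH_n$, and hence of $\cH(G)$, vanishes above degree $d$. For all these algebras Connes' exact sequence gives $HP_i=HC_i$ and $HP^i=HC^i$ when $i>d$. Thus $HP^*(\cH(G))$ is the dual of $HP_*(\cH(G))$. It also follows, as in \cite{BP1}, that $HP_*$ commutes with this union. By (E5) and Theorem 2,
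\[
HE_*(\cH(G))=\varinjlim HE_*(\cH_n)\cong\varinjlim HP_*(\cH_n)=HP_*(\cH(G)).
\]

The entire cochain complex of $\cH(G)$ is the inverse limit of those of the $\cH_n$. The restriction maps are surjective, since an entire cochain extends by composition with any linear retraction. The groups $HE^*(\cH_n)$ are finite-dimensional, so the Milnor sequence gives
\[
HE^*(\cH(G))=\varprojlim HE^*(\cH_n).
\]
By Lemma~\ref{dual}, this is the dual of $HE_*(\cH(G))$. The second comparison map is therefore the transpose of the first. \hfill$\Box$

\end{document}
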